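# Completeness of intuitionistic inquisitive logic without normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciardelli, Iemhoff and Yang proved that a natural deduction system is strongly complete for intuitionistic inquisitive logic InqI. Their proof expands every formula into an inquisitive disjunction of standard formulas. We give a short proof that needs no such expansion. A back-and-forth induction shows that a prime theory is determined by its standard formulas, and completeness follows at once.

## 1. Introduction

The logic InqI adds an inquisitive disjunction ⩔ to intuitionistic propositional logic IPL. Its formulas are evaluated on *teams*, that is, sets of worlds of a Kripke model. The main theorem of Ciardelli, Iemhoff and Yang [3, Proposition 4.17 and Theorem 4.21] is the following. Definitions are in Section 2.

**Theorem.** *For every set of formulas Φ and every formula ψ, we have Φ ⊨ ψ if and only if Φ ⊢ ψ.*

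**Previous work.** Over a classical base, completeness is due to Ciardelli and Roelofsen [4] and, with tensor disjunction, to Yang and Väänänen [11] and Ciardelli [2]. Punčochář [7, 8] obtained related results over superintuitionistic bases with different semantics. Later work on InqI includes Quadrellaro's algebraic semantics [9], which cites [3] for team completeness and the normal form, and Müller's labelled sequent calculi [6].

The simplest proof of the Theorem that I know is the one in [3]. It assigns to each formula φ a finite set of ⩔-free *resolutions* and shows that φ is provably equivalent to their inquisitive disjunction. It then reduces the premises and the conclusion to resolutions.

**What is new.** We prove the Theorem for the same language, calculus and semantics, without resolutions or any normal form. Their place is taken by one lemma:

> Two prime theories with the same ⩔-free formulas are equal.

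The contribution is the direct proof of this lemma (Lemma 5) and the resulting route to completeness. The only external result used is the textbook canonical model of IPL, which [3] also uses. No lemma of [3] is assumed, and the set of atoms may have any cardinality.

Two ingredients are borrowed. Lemma 3 is the usual prime extension lemma, in a form familiar from canonical models for substructural logics [10]. Using the split rule to add ⩔-free formulas to a prime theory is an idea I credit to Grilletti's completeness proof for a fragment of inquisitive first-order logic [5]. In that fragment all antecedents are classical, whereas here they are unrestricted.

## 2. The logic and its soundness

This section contains the definitions of [3] and the routine facts that both proofs need.

### Language

Formulas are built from atoms and ⊥ using ∧, ∨, → and ⩔. A formula is *standard* if it contains no ⩔. The letters α and β always denote standard formulas. For a set of formulas X, let X° be the set of its standard members.

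### Semantics

A Kripke model is a partial order (W, R) with an upward closed set |p| ⊆ W for each atom p. For a team t ⊆ W, let R[t] be its upward closure. Support is defined as follows.

- t ⊨ p iff t ⊆ |p|.
- t ⊨ ⊥ iff t = ∅.
- t ⊨ φ ∧ ψ iff t ⊨ φ and t ⊨ ψ.
- t ⊨ φ ⩔ ψ iff t ⊨ φ or t ⊨ ψ.
- t ⊨ φ ∨ ψ iff t = t₁ ∪ t₂ for some t₁ ⊨ φ and t₂ ⊨ ψ.
- t ⊨ φ → ψ iff every s ⊆ R[t] that supports φ supports ψ.

We write Φ ⊨ ψ if, in every model, every team supporting all of Φ supports ψ. For standard α, let |α| be the set of worlds forcing α in ordinary Kripke semantics.

### Calculus

The relation ⊢ is given by intuitionistic natural deduction for ∧, →, ⊥ and ⩔, with ⩔ in the role of disjunction, together with the rules below. As usual, subderivations may use other open assumptions.

- **(∨i)** From φ, or from ψ, infer φ ∨ ψ.
- **(∨e)** From φ ∨ ψ and derivations of a standard α from φ and from ψ, infer α.
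- **(∨r)** From φ ∨ ψ and derivations of φ′ from φ and of ψ′ from ψ, infer φ′ ∨ ψ′.
- **(∨c)** From φ ∨ ψ infer ψ ∨ φ.
- **(∨a)** From φ ∨ (ψ ∨ χ) infer (φ ∨ ψ) ∨ χ.
- **(∨d)** From φ ∨ (ψ ⩔ χ) infer (φ ∨ ψ) ⩔ (φ ∨ χ).
- **(S)** From α → (φ ⩔ ψ), with α standard, infer (α → φ) ⩔ (α → ψ).

On standard formulas this calculus includes all the natural deduction rules of IPL.

### The cited fact

**Canonical model of IPL** (see [1, Chapter 5]). *There is a Kripke model M such that, for every set Γ ∪ {α} of standard formulas, α is derivable from Γ in IPL if and only if every world of M that forces all of Γ forces α.*

The worlds of M are the consistent IPL-theories with the disjunction property, ordered by inclusion. With Zorn's lemma, the construction works for any set of atoms.

### Routine facts

**Lemma 1.** *In every Kripke model:*

(a) *∅ ⊨ φ for every φ;*

(b) *if t ⊨ φ and s ⊆ R[t], then s ⊨ φ;*

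(c) *for standard α, t ⊨ α iff t ⊆ |α|.*

*Proof.* Each part is an induction on the formula, and (a) is immediate.

In (b), the case of → uses R[s] ⊆ R[t]. In the case of ∨, a decomposition t = t₁ ∪ t₂ gives s = (s ∩ R[t₁]) ∪ (s ∩ R[t₂]).

In (c), the induction hypothesis turns t ⊨ α ∨ β into t ⊆ |α| ∪ |β|. It turns t ⊨ α → β into R[t] ∩ |α| ⊆ |β|, which says that t ⊆ |α → β|.

The other cases are immediate. ∎

**Lemma 2 (Soundness).** *If Φ ⊢ ψ, then Φ ⊨ ψ.*

*Proof.* By induction on derivations, a team t that supports the open assumptions supports the conclusion.

The rules for ∧ and ⩔, and (→e), (∨c), (∨a), (∨d), follow directly from the support clauses. The rules (⊥e) and (∨i) use Lemma 1(a).

For (→i) and (∨r), Lemma 1(b) lets us apply the induction hypothesis to subsets of R[t] and to the two parts of t, respectively. For (∨e), the same reasoning shows that both parts of t support α, so t does by Lemma 1(c).

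Finally, by Lemma 1(b, c), t supports α → χ iff R[t] ∩ |α| supports χ. This gives (S). ∎

## 3. Completeness

A *theory* is a set of formulas closed under ⊢. The set of all formulas counts as a theory. A set of formulas X, whether or not it is a theory, is *prime* if φ ⩔ ψ ∈ X implies φ ∈ X or ψ ∈ X.

**Lemma 3 (Lindenbaum).**

(a) *If a prime set X contains every formula derivable from Φ, then Φ ⊆ T ⊆ X for some prime theory T.*

(b) *If Φ ⊬ ψ, then some prime theory includes Φ and omits ψ.*

*Proof.* (a) By Zorn's lemma, take a maximal theory T with Φ ⊆ T ⊆ X. Suppose φ₁ ⩔ φ₂ ∈ T but φ₁, φ₂ ∉ T. By maximality there are χ₁, χ₂ ∉ X with T, φᵢ ⊢ χᵢ. Then χ₁ ⩔ χ₂ ∈ T ⊆ X, although X is prime.

(b) Apply (a) to X = {χ : χ ⊬ ψ}, which is prime by ⩔-elimination. ∎

For theories T and U, let **T[U]** be the theory generated by T ∪ U°. Derivations are finite, and U° is nonempty and closed under ∧. Hence

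  φ ∈ T[U] iff α → φ ∈ T for some α ∈ U°.  (∗)

**Lemma 4.** *Let T and U be theories.*

(a) *If T is prime, so is T[U].*

(b) *If T° ⊆ U, then T[U]° = U°.*

*Proof.* (a) If α → (φ ⩔ ψ) ∈ T, then (S) and primeness put α → φ or α → ψ in T. Now use (∗).

(b) Clearly U° ⊆ T[U]°. Conversely, let β ∈ T[U]°, so that α → β ∈ T for some α ∈ U°. The formula α → β is standard, so it lies in U. Hence β ∈ U. ∎

**Lemma 5 (Transfer).** *If T and U are prime theories and T° ⊆ U, then T ⊆ U.*

*Proof.* We show that θ ∈ T implies θ ∈ U, by induction on θ, simultaneously for all such pairs (T, U).

Atoms and ⊥ are standard. The cases of ∧ and ⩔ are immediate: a prime theory contains a conjunction iff it contains both conjuncts, and an inquisitive disjunction iff it contains a disjunct.

*Case θ = φ → ψ.* Suppose θ ∈ T but θ ∉ U. By Lemma 3(b), some prime theory V ⊇ U contains φ and omits ψ. By Lemma 4, T[V] is prime and has the same standard formulas as V. The induction hypothesis therefore applies in both directions, so T[V] also contains φ and omits ψ. This is impossible, since φ → ψ ∈ T ⊆ T[V].

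*Case θ = φ ∨ ψ.* Suppose θ ∈ T. The set

  X = {χ : φ ∨ χ ∈ T}

is prime, by (∨d) and the primeness of T. By (∨r), it contains every formula derivable from ψ. So Lemma 3(a) gives a prime theory P with ψ ∈ P ⊆ X.

The theory U[P] is prime by Lemma 4(a) and includes P°. Hence ψ ∈ U[P] by the induction hypothesis for ψ. By (∗) and P ⊆ X, there is a standard β with

  β → ψ ∈ U and φ ∨ β ∈ T.

This argument used the induction hypothesis only for the right disjunct. Repeat it for β ∨ φ, which lies in T by (∨c). We obtain a standard α with

  α → φ ∈ U and β ∨ α ∈ T.

The formula β ∨ α is standard, so it lies in U. Now (∨c) and (∨r) give φ ∨ ψ ∈ U. ∎

**Proof of the Theorem.** One direction is Lemma 2. For the other, suppose Φ ⊬ ψ. By Lemma 3(b), take a prime theory T ⊇ Φ with ψ ∉ T. In the canonical model of IPL, put

  t = {w : w forces all of T°},  U = {φ : t ⊨ φ}.

The set U is a theory by soundness, and it is prime by the support clause for ⩔. For standard α, Lemma 1(c) and the cited fact give

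  α ∈ U ⇔ t ⊆ |α| ⇔ α is derivable from T° in IPL ⇔ α ∈ T.

So U° = T°, and Lemma 5 gives U = T. Thus t supports all of Φ but not ψ. ∎

## 4. Comparison with the earlier proof

Both proofs use the material of Section 2. From there, the proof in [3] takes four steps.

1. It defines resolutions recursively. Those of φ → ψ are indexed by all functions from the resolutions of φ to the resolutions of ψ.
2. It proves that each formula is equivalent to the inquisitive disjunction of its resolutions, both semantically and in the calculus (Theorem 4.9 and Lemma 4.18). Written out, this requires replacement of equivalents and finitely iterated, two-way versions of four laws: distribution of ∧ over ⩔, distribution of ∨ over ⩔, case analysis in an antecedent, and split. The formal derivations are left to the reader in [3].
3. It enumerates the premises and replaces them one by one with resolutions, preserving underivability (Lemmas 4.19 and 4.20).
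4. It assembles a team from one counterexample world for each resolution of the conclusion.

Lindenbaum's lemma alone would shorten steps 3 and 4, but it would leave steps 1 and 2 in place. The transfer lemma removes those. Section 3 has no translation of formulas, no function spaces and no iterated distributive laws. The rules (S) and (∨d) each enter at one place, exactly as stated, and their converses are never needed.

The proof also avoids the usual difficulty in a direct truth lemma for teams. To treat an implication, such a lemma must match extensions of a theory with arbitrary extensions of a team. Here soundness first turns the team into a prime theory. The induction then runs between two objects of the same kind, and the intermediate theories V, T[V], P and U[P] never have to be realized by teams.

The proof in [3] does give some extra information: it computes normal forms explicitly and produces a finite refuting team. Neither is part of the Theorem or needed to prove it.
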